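\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{pxfonts}
\usepackage{enumerate}
\usepackage{sectsty}
\usepackage[hidelinks]{hyperref}

\sectionfont{\scshape\centering\fontsize{11}{14}\selectfont}
\subsectionfont{\scshape\fontsize{11}{14}\selectfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ii}{\mathrm{i}}

\title{\large\bf A SHORT ROUTE FROM INVARIANT RANDOM MATRICES TO RANDOM LAGUERRE-P\'{O}LYA FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Assiotis: the rescaled characteristic polynomials of the corners of an infinite unitarily invariant Hermitian matrix converge almost surely to a random Laguerre-P\'{o}lya function, and all such functions occur. On the imaginary axis, the limit is the reciprocal of the Fourier transform of the empirical distribution of the diagonal entries. The classification of ergodic measures, on which the original proof rests, comes out as a consequence. We also prove the extension to $\beta$-ensembles, from a single maximal inequality and without multivariate Bessel functions.
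\end{abstract}

\section{Introduction}

Random entire functions arise as microscopic limits of characteristic polynomials of random matrices. This was shown for Haar unitary matrices by Chhaibi, Najnudel and Nikeghbali \cite{CNN} and for the circular $\beta$-ensemble by Valk\'{o} and Vir\'{a}g \cite{VV}. Assiotis \cite{A} found that, for corners of an infinite Hermitian matrix, unitary invariance alone forces such a limit to exist. His main result reads informally as follows, see Theorem \ref{HermitianTheorem} for the full statement.

\begin{theorem*}
If the $N\times N$ corners $\bH_N$ of an infinite random Hermitian matrix are unitarily invariant in law, then almost surely $\det\left(\mathbf{I}-\frac{z}{N}\bH_N\right)$ converges, locally uniformly in $z\in\mathbb{C}$, to a Laguerre-P\'{o}lya function. Every random Laguerre-P\'{o}lya function with value $1$ at the origin is, in law, a limit of this kind.
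\end{theorem*}

The proof in \cite{A} deduces this from the almost sure asymptotics of the eigenvalues obtained by Borodin and Olshanski \cite{BO}. These rely on the ergodic decomposition and on the classification of ergodic measures by Pickrell \cite{P} and by Olshanski and Vershik \cite{OV}, who analyse the Schur expansion of orbital integrals. The extension to $\beta$-ensembles in \cite{A} relies on the work of Assiotis and Najnudel \cite{AN}, which uses multivariate Bessel functions and the Dunkl transform. A direct argument by exchangeability, due to Assiotis, Gunes, Keating and Wei \cite{AGKW}, gives convergence of Taylor coefficients, but only under moment assumptions.

In this paper we use none of these results. Our proof for matrices amounts to the identity
\begin{equation}\label{MainIdentity}
\lim_{N\to\infty}\det\left(\mathbf{I}-\frac{\ii t}{N}\bH_N\right)^{-1}=\lim_{n\to\infty}\frac{1}{n}\sum_{k=1}^n e^{\ii t\bH_{kk}},\qquad t\in\mathbb{R}.
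\end{equation}
The right side exists by de Finetti's theorem, and the identity follows from a Gaussian integral and a bounded backward martingale. Since the zeros are real, convergence on the imaginary axis propagates to the whole plane. The law of the limit and the converse statement are then read off from (\ref{MainIdentity}). No integrability is needed at any point.

The individual ingredients have a history. The backward martingale is that of Vershik's ergodic method \cite{V}, see \cite[Section 3]{OV}. Okounkov observed that a diagonal entry of a matrix with given spectrum has a spline density, see \cite[Section 8]{OV}, and Curry and Schoenberg \cite{CS} had determined the limits of these splines through the same reciprocal polynomials. Section 5 of \cite{AN} also extracts the asymptotics of the spectrum from the law of a single entry. These are the arguments closest to ours. Our contribution is to apply them to an arbitrary invariant matrix, with the de Finetti measure as the limit. This removes the ergodic decomposition, the multiplicativity theorem \cite[Theorem 2.1]{OV} and the analysis of orbital integrals.

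For general $\beta$ there is no matrix, and we argue differently. The normalised coefficients of the characteristic polynomial are martingales along the corners, a fact known from \cite{GM} and, for matrices, from \cite{AGKW}. We prove a scale-invariant maximal inequality for them, which yields both the convergence and the converse. To our knowledge this argument is new.

Section \ref{SectionConv} states two elementary facts about Laguerre-P\'{o}lya functions. Section \ref{SectionHermitian} proves the theorem above. Section \ref{SectionBeta}, which is not needed for it, treats $\beta$-ensembles. The facts of Section \ref{SectionConv} are proved in Section \ref{SectionProofs}. All the probabilistic tools we use can be found in \cite{K}.

\section{Convergence in the Laguerre-P\'{o}lya class}\label{SectionConv}

\begin{defn}
Let $\Omega$ be the set of $\omega=(\alpha^+,\alpha^-,\gamma_1,\delta)$, where $\alpha^\pm=(\alpha_1^\pm\ge\alpha_2^\pm\ge\cdots\ge0)$ and $\gamma_1,\delta\in\mathbb{R}$ satisfy
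\[
\gamma_2\overset{\textnormal{def}}{=}\delta-\sum_{j=1}^\infty(\alpha_j^+)^2-\sum_{j=1}^\infty(\alpha_j^-)^2\ge0,
\]
with the topology of coordinate-wise convergence. Write $(a_1,a_2,\dots)=(\alpha_1^+,-\alpha_1^-,\alpha_2^+,-\alpha_2^-,\dots)$. The Laguerre-P\'{o}lya class $\LP$ consists of the entire functions
\[
\mathsf{E}_\omega(z)=e^{-\gamma_1z-\frac{\gamma_2}{2}z^2}\prod_{k=1}^\infty e^{za_k}(1-za_k),\qquad\omega\in\Omega,
\]
and carries the topology of uniform convergence on compact sets in $\mathbb{C}$.
\end{defn}

A polynomial $\prod_{j=1}^N(1-zx_j)$ with real $x_j$ belongs to $\LP$, with $\gamma_1=\sum_jx_j$ and $\delta=\sum_jx_j^2$. The next two propositions are classical in substance, see \cite{S,HW} and \cite[Sections 2 and 5]{A}.

\begin{prop}\label{PropCompact}
The map $\omega\mapsto\mathsf{E}_\omega$ is a homeomorphism from $\Omega$ onto $\LP$, and the sets $\Omega_K=\{\omega:|\gamma_1|\le K,\ \delta\le K\}$ are compact.
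\end{prop}

In particular, the law of a random $\LP$ function is the same thing as a probability measure on $\Omega$.

\begin{prop}\label{PropCriterion}
Let $P_N(z)=\prod_{j=1}^N(1-zx_j^{(N)})$ with real $x_j^{(N)}$. Either of the following conditions implies that $P_N$ converges, uniformly on compact sets in $\mathbb{C}$, to a function in $\LP$.
\begin{enumerate}[(a)]
\item The functions $t\mapsto1/P_N(\ii t)$ converge pointwise on $\mathbb{R}$ to a function continuous at $0$.
\item Every Taylor coefficient of $P_N$ at the origin converges.
\end{enumerate}
\end{prop}

\section{Unitarily invariant Hermitian matrices}\label{SectionHermitian}

Let $\mathbb{H}$ be the space of infinite Hermitian matrices, with its product Borel structure. The unitary group $\mathbb{U}(N)$ acts on $\mathbb{H}$ by conjugation in the first $N$ coordinates. A probability measure on $\mathbb{H}$ is called invariant if it is preserved by all these actions. Equivalently, the law of each corner $\bH_N$ is $\mathbb{U}(N)$-invariant.

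We recall the basic examples from \cite{OV}. Let $\mathbf{G}$ be an infinite GUE matrix with $\E[\mathbf{G}_{11}^2]=1$, and let $\xi_1,\xi_2,\dots$ be infinite column vectors of standard complex Gaussians, with all of these independent. For $\omega\in\Omega$, let $\mathfrak{N}_\omega$ be the law of
\[
\bH^{(\omega)}=\gamma_1\mathbf{I}+\sqrt{\gamma_2}\,\mathbf{G}+\sum_{k=1}^\infty a_k\left(\xi_k\xi_k^*-\mathbf{I}\right).
\]
The series converges entrywise almost surely, because its terms are independent and centred with summable variances. Each term is invariant in law, so $\mathfrak{N}_\omega$ is invariant. The diagonal entries of $\bH^{(\omega)}$ are i.i.d., with characteristic function
\begin{equation}\label{ModelDiagonal}
e^{\ii\gamma_1t-\frac{\gamma_2}{2}t^2}\prod_{k=1}^\infty\frac{e^{-\ii ta_k}}{1-\ii ta_k}=\frac{1}{\mathsf{E}_\omega(\ii t)}.
\end{equation}
Taking $\omega$ random with law $\nu$, independently of the Gaussians, gives the invariant measure $\int\mathfrak{N}_\omega\,\nu(d\omega)$.

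The following is Theorem 3.1 of \cite{A}, together with the decomposition that defines $\nu_{\mathsf{M}}$ there.

\begin{thm}\label{HermitianTheorem}
Let $\bH$ have an invariant law $\mathsf{M}$. There is a random $\omega\in\Omega$ such that, almost surely and uniformly on compact sets in $\mathbb{C}$,
\[
\Psi_N(z)\overset{\textnormal{def}}{=}\det\left(\mathbf{I}-\frac{z}{N}\bH_N\right)\overset{N\to\infty}{\longrightarrow}\mathsf{E}_\omega(z).
\]
The law $\nu_{\mathsf{M}}$ of $\omega$ is the unique probability measure on $\Omega$ with $\mathsf{M}=\int\mathfrak{N}_\omega\,\nu_{\mathsf{M}}(d\omega)$. Every probability measure on $\Omega$, and so every random $\LP$ function, arises in this way.
\end{thm}

\begin{proof}
Let $\mathcal{I}_N$ be the $\sigma$-algebra of $\mathbb{U}(N)$-invariant Borel subsets of $\mathbb{H}$. These $\sigma$-algebras decrease, and we write $\mathcal{I}$ for their intersection. Below, $f$ is a bounded continuous function on $\mathbb{R}$.

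\medskip\noindent\emph{Step 1: the diagonal.} Permutation matrices are unitary, so the entries $\bH_{kk}$ are exchangeable. By de Finetti's theorem, their empirical measures almost surely converge weakly to a random probability measure $\mu$, and given $\mu$ the entries are i.i.d.\ with law $\mu$. (Where the limit does not exist, let $\mu$ be the unit mass at $0$.) Conjugation by $\mathbb{U}(N)$ changes at most $N$ diagonal entries, so $\mu$ is $\mathcal{I}$-measurable. Permutations also show that $\E[f(\bH_{kk})\mid\mathcal{I}]$ does not depend on $k$. Averaging over $k\le n$ and letting $n\to\infty$, we get
\begin{equation}\label{DeFinetti}
\E\left[f(\bH_{11})\mid\mathcal{I}\right]=\int f\,d\mu.
\end{equation}

\medskip\noindent\emph{Step 2: a random direction.} For fixed $\bH$, let $\mu_N$ be the law of $u^*\bH_Nu$, where $u$ is uniform on the unit sphere of $\mathbb{C}^N$. Conditional expectation given $\mathcal{I}_N$ is averaging over $\mathbb{U}(N)$, and the first column of a Haar unitary matrix is uniform on the sphere. Hence, by the backward martingale convergence theorem and (\ref{DeFinetti}),
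\[
\int f\,d\mu_N=\E\left[f(\bH_{11})\mid\mathcal{I}_N\right]\longrightarrow\int f\,d\mu\qquad\textnormal{almost surely.}
\]
Using a countable convergence-determining family of functions $f$, we conclude that $\mu_N\to\mu$ weakly, almost surely.

\medskip\noindent\emph{Step 3: a Gaussian integral.} Fix $\bH$ for which $\mu_N\to\mu$. Let $g$ be a standard complex Gaussian vector in $\mathbb{C}^N$ and put
\[
Q_N=\frac{g^*\bH_Ng}{N}=\frac{|g|^2}{N}\cdot u^*\bH_Nu,\qquad u=\frac{g}{|g|}.
\]
Since $|g|^2/N\to1$ in probability, $Q_N$ converges in law to $\mu$. On the other hand, the $|g_j|^2$ are independent standard exponential variables, so diagonalising $\bH_N$ shows that $Q_N$ has characteristic function $1/\Psi_N(\ii t)$. By Proposition \ref{PropCriterion}(a), $\Psi_N$ converges to some $\mathsf{E}_\omega$, and
\begin{equation}\label{LimitFormula}
\frac{1}{\mathsf{E}_\omega(\ii t)}=\int e^{\ii tx}\mu(dx),\qquad t\in\mathbb{R}.
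\end{equation}
This proves the convergence and (\ref{MainIdentity}). By Proposition \ref{PropCompact}, $\omega$ is a measurable function of $\bH$.

\medskip\noindent\emph{Step 4: the law of the limit and the converse.} Let $A$ be an $N\times N$ Hermitian matrix with eigenvalues $t_1,\dots,t_N$. Invariance, Step 1 and (\ref{LimitFormula}) give
\[
\E\left[e^{\ii\operatorname{Tr}(A\bH_N)}\right]=\E\left[e^{\ii\sum_kt_k\bH_{kk}}\right]=\int_\Omega\prod_{k=1}^N\frac{1}{\mathsf{E}_\omega(\ii t_k)}\,\nu_{\mathsf{M}}(d\omega).
\]
By (\ref{ModelDiagonal}), the invariant measure $\int\mathfrak{N}_\omega\,\nu_{\mathsf{M}}(d\omega)$ has the same Fourier transform, so it equals $\mathsf{M}$.

Finally, let $\nu$ be any probability measure on $\Omega$ and take $\bH=\bH^{(\omega')}$, where $\omega'$ has law $\nu$. The law of large numbers, applied conditionally on $\omega'$, shows that $\mu$ has characteristic function $1/\mathsf{E}_{\omega'}(\ii t)$. By (\ref{LimitFormula}) and the identity theorem, $\omega=\omega'$ almost surely. Thus $\mathsf{M}=\int\mathfrak{N}_\omega\,\nu(d\omega)$ has $\nu_{\mathsf{M}}=\nu$, which proves both the uniqueness and the last assertion.
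\end{proof}

\begin{rmk}
The results on which \cite{A} relies follow at once. By (\ref{LimitFormula}), $\omega$ is an invariant function of $\bH$. So under an ergodic $\mathsf{M}$ it is constant, and $\mathsf{M}=\mathfrak{N}_\omega$. Conversely, conditioning $\mathfrak{N}_\omega$ on an invariant event of positive probability gives an invariant measure with the same constant limit, which must be $\mathfrak{N}_\omega$ again. Hence $\mathfrak{N}_\omega$ is ergodic. This is the classification of \cite{P,OV}. The eigenvalue asymptotics of \cite{BO} are the convergence $\Psi_N\to\mathsf{E}_\omega$, read in the coordinates of $\Omega$ through Proposition \ref{PropCompact}.
\end{rmk}

\section{Consistent $\beta$-ensembles}\label{SectionBeta}

\subsection{The convergence theorem}

Fix $\beta>0$, put $\theta=\beta/2$ and let $\mathbb{W}_n=\{\by\in\mathbb{R}^n:y_1\ge\cdots\ge y_n\}$.

\begin{defn}
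For $\by\in\mathbb{W}_n$ with $n\ge2$, let $\mathsf{\Lambda}_n(\by,\cdot)$ be the law on $\mathbb{W}_{n-1}$ of the ordered roots of
\begin{equation}\label{Kernel}
z\mapsto\sum_{j=1}^n\mathfrak{d}_j\prod_{l\ne j}(z-y_l),
\end{equation}
where $(\mathfrak{d}_1,\dots,\mathfrak{d}_n)$ has the Dirichlet$(\theta,\dots,\theta)$ distribution. A random array of rows $\bx^{(N)}\in\mathbb{W}_N$, $N\ge1$, is consistent if, for each $n\ge2$, the conditional law of $\bx^{(n-1)}$ given $\bx^{(n)},\bx^{(n+1)},\dots$ is $\mathsf{\Lambda}_n(\bx^{(n)},\cdot)$.
\end{defn}

The roots of (\ref{Kernel}) are real, interlace with $\by$ and depend continuously on $\by$. The kernels commute with positive dilations. The diagonal entries of an array are $d_1=x_1^{(1)}$ and $d_N=\sum_jx_j^{(N)}-\sum_jx_j^{(N-1)}$. We write $\mathsf{F}_\omega(t)=\mathsf{E}_\omega(\ii t/\theta)^{-\theta}$ for $t\in\mathbb{R}$, using the continuous logarithm that vanishes at $t=0$.

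\begin{thm}\label{BetaTheorem}
\begin{enumerate}[(i)]
\item For every consistent array there is a random $\omega\in\Omega$ such that, almost surely and uniformly on compact sets in $\mathbb{C}$,
\[
\Psi_N(z)\overset{\textnormal{def}}{=}\prod_{j=1}^N\left(1-\frac{z}{N}x_j^{(N)}\right)\overset{N\to\infty}{\longrightarrow}\mathsf{E}_\omega(z).
\]
\item Every probability measure on $\Omega$ is the law of $\omega$ for some consistent array.
\item If the law of the array is extremal among consistent laws, then $\omega$ is deterministic and $\E[e^{\ii td_N}]\to\mathsf{F}_\omega(t)$ for all $t\in\mathbb{R}$.
\end{enumerate}
\end{thm}

This contains Theorem 4.3 of \cite{A}. There the law of $\omega$ is described as the mixing measure $\nu$ in a decomposition $\int\mathfrak{N}^{(\beta)}_\omega\,\nu(d\omega)$ of the law of the array. Here $\mathfrak{N}^{(\beta)}_\omega$ denotes the extremal law of \cite{AN} whose diagonal entries have characteristic function $\mathsf{F}_\omega$. As $\mathsf{F}_\omega$ determines $\omega$, part (iii) says that the limit under $\mathfrak{N}^{(\beta)}_\omega$ is $\mathsf{E}_\omega$. So under the mixture the limit has law $\nu$. We do not reprove the classification of \cite{AN}; it serves only to give meaning to this notation.

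\subsection{A maximal inequality}

Let $e_k$ be the $k$-th elementary symmetric polynomial. For $\bx\in\mathbb{W}_N$ with $N\ge\max(k,2)$, set
\[
c_k(\bx)=\binom{N}{k}^{-1}e_k(\bx),\qquad R(\bx)=\max\left(|c_1(\bx)|,|c_2(\bx)|^{1/2}\right).
\]
The coefficient of $(-z)^k$ in $\Psi_N$ is $\binom{N}{k}N^{-k}c_k(\bx^{(N)})$, and $\binom{N}{k}N^{-k}\to1/k!$. We write $\Prob_\by$ for the law of the chain $\bx^{(n)},\bx^{(n-1)},\dots,\bx^{(1)}$ started from $\by\in\mathbb{W}_n$.

\begin{prop}\label{PropMaximal}
For each $r\ge2$ there is a constant $C_r$, depending only on $r$ and $\beta$, with the following property. If $n\ge N\ge r$, $0<\varepsilon\le1$, $L>0$ and $\by\in\mathbb{W}_n$ satisfies $R(\by)\le L$, then
\[
\Prob_\by\left(\left|c_k(\bx^{(m)})-c_k(\by)\right|>\varepsilon L^k\textnormal{ for some }k\le r,\ N\le m\le n\right)\le\frac{C_r}{\varepsilon^2N}.
\]
\end{prop}

\begin{proof}
By scaling we may take $L=1$. Consider one step of the chain, from $\bv\in\mathbb{W}_m$ to $\bx\in\mathbb{W}_{m-1}$, with $m>r\ge k$. Let $\bv^j$ be $\bv$ with the entry $v_j$ deleted. Comparing coefficients in (\ref{Kernel}) gives
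\begin{equation}\label{OneStep}
e_k(\bx)=\sum_{j=1}^m\mathfrak{d}_je_k(\bv^j)=e_k(\bv)-\sum_{j=1}^m\mathfrak{d}_jv_je_{k-1}(\bv^j).
\end{equation}
The first expression has mean $\frac{m-k}{m}e_k(\bv)$, so $\E[c_k(\bx)]=c_k(\bv)$. Thus $c_k$ is a martingale along the chain.

Suppose now that $|c_1(\bv)|,|c_2(\bv)|\le2$. Then $|e_1(\bv)|\le2m$ and $\sum_jv_j^2=e_1(\bv)^2-2e_2(\bv)\le6m^2$. It follows that the $l$-th power sum of $\bv^j$ is at most $(5m)^l$ in absolute value, for every $l\ge1$. By Newton's identities, $|e_{k-1}(\bv^j)|\le(5m)^{k-1}$. For real $b_j$, the Dirichlet covariances give
\[
\operatorname{Var}\Big(\sum_j\mathfrak{d}_jb_j\Big)=\frac{1}{m\theta+1}\bigg(\frac1m\sum_jb_j^2-\Big(\frac1m\sum_jb_j\Big)^2\bigg)\le\frac{1}{\theta m^2}\sum_jb_j^2.
\]
We apply this to the second expression in (\ref{OneStep}). Since $\binom{m-1}{k}\ge(m/2k)^k$, we obtain
\begin{equation}\label{Variance}
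\sum_{k=1}^r\operatorname{Var}\left(c_k(\bx)\right)\le\sum_{k=1}^r\binom{m-1}{k}^{-2}\frac{6(5m)^{2k-2}}{\theta}\le\frac{C_r}{m^2}.
\end{equation}

Run the chain down from level $n$. Let $\tau$ be the first level $m\ge N$ at which some $|c_k(\bx^{(m)})-c_k(\by)|$ with $k\le r$ exceeds $\varepsilon$, and let $\tau=N$ if there is none. At all levels above $\tau$ we have $|c_1|,|c_2|\le2$, so (\ref{Variance}) applies to every step taken before stopping. By orthogonality of martingale increments,
\[
\E\bigg[\sum_{k=1}^r\left(c_k(\bx^{(\tau)})-c_k(\by)\right)^2\bigg]\le\sum_{m>N}\frac{C_r}{m^2}\le\frac{C_r}{N}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{BetaTheorem}}

\begin{proof}[Proof of (i)]
Scale invariance first gives tightness. Fix an integer $N_0\ge\max(2,8C_2)$ and let $n\ge N_0$. Given $\bx^{(n)}=\by$ with $R(\by)>0$, apply Proposition \ref{PropMaximal} with $r=2$, $\varepsilon=1/2$ and $L=R(\by)$. It shows that $R(\bx^{(N_0)})\ge R(\by)/2$ with conditional probability at least $1/2$. Hence, for every $L>0$,
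\[
\Prob\left(R(\bx^{(n)})>L\right)\le2\,\Prob\left(R(\bx^{(N_0)})>L/2\right)\overset{\textnormal{def}}{=}\rho(L),
\]
and $\rho(L)\to0$ as $L\to\infty$. For $k\le r$ and $n\ge N\ge\max(r,N_0)$, a second application of the proposition gives
\[
\Prob\left(\max_{N\le m,m'\le n}\left|c_k(\bx^{(m)})-c_k(\bx^{(m')})\right|>2\varepsilon L^k\right)\le\rho(L)+\frac{C_r}{\varepsilon^2N}.
\]
Let $n\to\infty$, $N\to\infty$, $\varepsilon\to0$ and $L\to\infty$, in this order. We find that each sequence $c_k(\bx^{(N)})$ is almost surely Cauchy. So all Taylor coefficients of $\Psi_N$ converge, and Proposition \ref{PropCriterion}(b) applies.
\end{proof}

\begin{proof}[Proof of (ii)]
For $\omega\in\Omega$ and $m\ge1$, let $s_m=\gamma_1-\sum_{k\le m}a_k$. With $n=m^2+3m$, define $\by^{(n)}(\omega)\in\mathbb{W}_n$, a Borel function of $\omega$, by
\[
\prod_{j=1}^n\left(1-\frac{z}{n}y_j^{(n)}(\omega)\right)=\left(1-\frac{s_mz}{m^2}\right)^{m^2}\left(1-\frac{\gamma_2z^2}{2m}\right)^m\prod_{k=1}^m(1-za_k).
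\]
From now on $n$ runs over integers of this form. By Cauchy-Schwarz, $s_m=O(\sqrt m)$, so the first factor on the right is $e^{-s_mz}(1+o(1))$ and the product converges locally uniformly to $\mathsf{E}_\omega$. Therefore
\[
c_k\left(\by^{(n)}(\omega)\right)\longrightarrow c_k(\omega)\overset{\textnormal{def}}{=}(-1)^k\mathsf{E}_\omega^{(k)}(0).
\]
In particular, $R(\by^{(n)}(\omega))$ is bounded in $n$ for each $\omega$.

Sample $\omega$ from the given measure $\nu$, run the chain down from $\by^{(n)}(\omega)$, and call the joint law $\Prob_n$. Proposition \ref{PropMaximal} for each fixed $\omega$, followed by bounded convergence in $\omega$, gives for all $k$ and $\varepsilon>0$
\begin{equation}\label{Stability}
\lim_{N\to\infty}\limsup_{n\to\infty}\Prob_n\left(\left|c_k(\bx^{(N)})-c_k(\omega)\right|>\varepsilon\right)=0.
\end{equation}
Bounds on $c_1(\bx^{(N)})$ and $c_2(\bx^{(N)})$ bound the row $\bx^{(N)}$ and, by interlacing, all lower rows. So (\ref{Stability}) for $k=1,2$ implies that each fixed row is tight as $n\to\infty$. Along a subsequence, $(\omega,\bx^{(1)},\bx^{(2)},\dots)$ then converges in finite-dimensional distributions. In the limit $\omega$ has law $\nu$, and the array is consistent because the kernels are weakly continuous.

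The event in (\ref{Stability}) is open, since $c_k(\omega)$ is continuous by Proposition \ref{PropCompact}. By the portmanteau theorem, $c_k(\bx^{(N)})\to c_k(\omega)$ in probability under the limiting law. The function provided by (i) thus has the same Taylor coefficients as $\mathsf{E}_\omega$, and so equals it.
\end{proof}

\begin{proof}[Proof of (iii)]
Conditioning on a tail event of the sequence of rows preserves consistency. An extremal law therefore has a trivial tail, and $\omega$ is deterministic.

Let $\eta_1,\eta_2,\dots$ be i.i.d.\ Gamma variables of shape $\theta$ and mean $1$, independent of the array. By (\ref{OneStep}) with $k=1$, and the Gamma representation of the Dirichlet distribution, $d_N$ has the law of
\[
\frac{N}{\eta_1+\cdots+\eta_N}\,Q_N,\qquad\textnormal{where }Q_N=\frac1N\sum_{j=1}^N\eta_jx_j^{(N)}.
\]
The first factor tends to $1$. Given the array, $Q_N$ has characteristic function $\Psi_N(\ii t/\theta)^{-\theta}$. This tends to $\mathsf{F}_\omega(t)$ by (i), as $\mathsf{E}_\omega$ has no zeros on the imaginary axis. The claim follows from bounded convergence, L\'{e}vy's continuity theorem and Slutsky's lemma.
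\end{proof}

\section{Proofs of the complex analysis results}\label{SectionProofs}

\begin{proof}[Proof of Proposition \ref{PropCompact}]
On $\Omega_K$, monotonicity gives $j(\alpha_j^\pm)^2\le K$, so $a_k^2\le2K/k$. Thus $\Omega_K$ lies in a product of compact intervals. It is closed there by Fatou's lemma, and hence compact. As in \cite[Section 5]{A}, write
\[
\mathsf{E}_\omega(z)=e^{-\gamma_1z-\frac{\delta}{2}z^2}\prod_{k=1}^\infty W(za_k),\qquad W(w)=(1-w)e^{w+\frac{w^2}{2}}.
\]
We have $|W(w)-1|\le|w|^3$ for $|w|\le1$, see \cite[Lemma 15.8]{R}. Since $\sum_kk^{-3/2}<\infty$, the product converges uniformly for $\omega\in\Omega_K$ and $z$ in a compact set. Every convergent sequence in $\Omega$ lies in some $\Omega_K$, so $\omega\mapsto\mathsf{E}_\omega$ is continuous.

The map is injective, because the zeros of $\mathsf{E}_\omega$ determine $\alpha^\pm$ and
\begin{equation}\label{FirstCoefficients}
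\gamma_1=-\mathsf{E}_\omega'(0),\qquad\delta=\mathsf{E}_\omega'(0)^2-\mathsf{E}_\omega''(0).
\end{equation}
If $\mathsf{E}_{\omega_N}\to\mathsf{E}_\omega$, then (\ref{FirstCoefficients}) keeps $\omega_N$ in some $\Omega_K$, where its only possible limit point is $\omega$. So the inverse is continuous too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCriterion}]
Put $\gamma^{(N)}=\sum_jx_j^{(N)}$ and $\delta^{(N)}=\sum_j(x_j^{(N)})^2$. It suffices to show that these two sequences are bounded. Indeed, $(P_N)$ then lies in a compact subset of $\LP$ by Proposition \ref{PropCompact}. Any two of its limit points agree on the imaginary axis in case (a), and have the same Taylor coefficients in case (b), so they coincide.

In case (b), boundedness follows from (\ref{FirstCoefficients}). In case (a), choose $t\ne0$ at which the limit is non-zero. Then $|P_N(\ii t)|$ is bounded, and
\[
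t^2\delta^{(N)}\le\prod_{j=1}^N\left(1+t^2(x_j^{(N)})^2\right)=|P_N(\ii t)|^2,
\]
so $\delta^{(N)}$ is bounded. Next, $1/P_N(\ii\,\cdot)$ is the characteristic function of $Q_N=\sum_jx_j^{(N)}\eta_j$, where the $\eta_j$ are independent standard exponential variables. (This representation and the last inequality also appear in \cite[Section 2]{AL}.) The variable $Q_N$ has mean $\gamma^{(N)}$ and variance $\delta^{(N)}$. The sequence $Q_N$ is tight by L\'{e}vy's continuity theorem, and $Q_N-\gamma^{(N)}$ is tight by Chebyshev's inequality. Hence $\gamma^{(N)}$ is bounded.
\end{proof}

\end{document}
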